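# Windings of planar fractional Brownian motion: a skew-product formula and Spitzer's theorem for every Hurst parameter

Claude

*Autonomous unpublished manuscript*

## 1. The problem and the results

Let $\beta$ be a planar fractional Brownian motion (fBm) with Hurst parameter $H$ and $\beta_0=0$. If a continuous path $X$ avoids $0$ on $[s,t]$, let $\Theta_{s,t}(X)$ be the increment of its continuous argument. For $z\neq0$ put $\theta_t=\Theta_{0,t}(z+\beta)$. Write $x\wedge y=x_1y_2-x_2y_1$.

For $H=\frac12$, the skew product makes $\theta$ a time-changed Brownian motion, and Spitzer [S] proved that $2\theta_t/\log t$ converges to the Cauchy law. The main question left open by Baudoin and Nualart [BN] is what replaces these facts for fBm.

**Previous results.** I quote the literature from memory.

- For $H>\frac12$, [BN] obtain $\theta_t/\log t\to0$. They prove a central limit theorem (CLT) only for a substitute functional, in which the singular denominator $|z+\beta_s|^2$ is replaced by $s^{2H}$.
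- Le Doussal, Etzioni and Horovitz [LEH] computed winding covariances of smooth Gaussian curves and studied the variance for smoothed fBm. The variance formulas below go back to their work.
- Buckley and Feldheim [BF] proved a variance formula and a CLT for stationary $C^1$ processes. Azaïs, Dalmao and León [ADL] allow one rough coordinate, and study an approximation when both are rough.

To my knowledge, no limit law for the winding of fBm was known for any $H\ne\frac12$. We find it for all such $H$, and describe the transition to Spitzer's law. Set
$$r(s)=\cosh(Hs)-\tfrac12|2\sinh(s/2)|^{2H},\qquad \sigma_H^2=2\int_0^\infty\frac{r'(s)^2}{1-r(s)^2}\,ds .$$

**Theorem A (skew product and Gaussian windings).** *Let $\frac12<H<1$.*

1. *There are a planar Brownian motion $W$ and explicit adapted, stationary, square-integrable processes $G,R$ such that*
$$\Theta_{1,e^T}(\beta)=\int_0^TG_s\wedge dW_s+R_0-R_T,\qquad \mathbb E|G_0|^2=\sigma_H^2\in(0,\infty).$$
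2. *The clock $\mathcal C_T=\int_0^T|G_s|^2ds$ satisfies $\mathcal C_T/T\to\sigma_H^2$ a.s. There is one real Brownian motion $b$ such that, for each $z\ne0$,*
$$\theta_t=b(\mathcal C_{\log t})+o(\sqrt{\log t})\quad\text{a.s.}$$
3. *As $t\to\infty$, $(\theta_{t^x}/\sqrt{\log t})_{x\ge0}\Rightarrow\sigma_Hb$ in $C[0,\infty)$. Moreover,*
$$\limsup_{t\to\infty}\frac{\theta_t}{\sqrt{2\log t\,\log\log\log t}}=\sigma_H\quad\text{a.s.}$$

**Theorem B (the transition).** *Put $\eta=2H-1$. As $H\downarrow\frac12$, the finite-dimensional distributions of $(\eta\,\Theta_{1,\exp(\tau/\eta)}(\beta))_{\tau\ge0}$ converge to those of the Lévy process $Z$ with*
$$\mathbb Ee^{i\lambda Z_\tau}=\exp\Big(-\frac\tau2\big(\sqrt{1+\lambda^2}-1\big)\Big).$$

This is a normal inverse Gaussian process. As $\tau\to0$, $2Z_\tau/\tau$ tends to Spitzer's Cauchy law. As $\tau\to\infty$, $Z_\tau/\sqrt\tau$ becomes Gaussian.

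For $H<\frac12$ points are not polar, so the path must be smoothed. Take $\beta$ two-sided. Let $\phi$ be a probability density of bounded variation, supported in $[0,1]$, with $\phi(u)\asymp u^\nu$ as $u\downarrow0$ for some $\nu\ge0$. An example is $\phi=1_{[0,1]}$. Put $\phi_\varepsilon=\varepsilon^{-1}\phi(\cdot/\varepsilon)$ and
$$V(h)=\iint\phi(u)\phi(w)\big(|h+u-w|^{2H}-|u-w|^{2H}\big)du\,dw,\qquad \kappa^2=\pi\int_0^\infty\frac{V'(h)^2}{V(h)}\,dh .$$
Let $L^z$ be the local time of $z+\beta$ at $0$. It is continuous in time, and $L_t^z$ is the $L^2$ limit of $\int_0^tf_n(z+\beta_s)ds$ for any probability densities $f_n$ tending weakly to $\delta_0$ (see [GH]).

**Theorem C (polynomial windings).** *Let $0<H<\frac12$ and $z_\varepsilon\to z\in\mathbb C$. Then $0<\kappa<\infty$, and as $\varepsilon\to0$,*
$$\big(\varepsilon^{1/2-H}\,\Theta_{0,t}(z_\varepsilon+\phi_\varepsilon*\beta)\big)_{t\ge0}\longrightarrow\big(\kappa\,b(L^z_t)\big)_{t\ge0}$$
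*stably in $C[0,\infty)$, where $b$ is a Brownian motion independent of $\beta$. For finitely many distinct $z$ the convergence is joint, with independent $b$'s. By scaling, for every fixed $z$,*
$$T^{H-1/2}\,\Theta_{0,T}(z+\phi*\beta)\Rightarrow\kappa\sqrt{L_1^0}\;b(1)\qquad(T\to\infty).$$

**Method.** We compute exactly the conditional expectation of the future winding given the past. This gives an Itô representation, from which all three theorems follow. Martingale approximation is Gordin's idea [G]. Local-time mixtures for functionals $\int f(\beta_s)ds$ appear in [HNX] and, through martingale representation, in [JNNP].

Besides textbook stochastic calculus, we use that for $H>\frac12$ points are polar and $|\beta_t|\to\infty$ a.s. (see [BN]). We also use one stable limit theorem, stated in Section 6.

## 2. Smooth Gaussian curves

A planar Gaussian family is *isotropic* if its two coordinate families are independent, centred and identically distributed. Var and Cov refer to one coordinate. *Smooth* means $C^1$, both pathwise and in $L^2$.

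A smooth process with bounded one-point densities a.s. avoids $0$. Indeed, on a grid of mesh $1/n$, some value lies within $K/n$ of $0$ with probability $O(K^2/n)$. The angular velocity is then $\dot\theta=X\wedge\dot X/|X|^2$.

We use three elementary facts. First, let $(\zeta,\xi)$ be a Gaussian vector, with $\xi$ centred and $\zeta$ having invertible covariance matrix $\Sigma$. Regression gives
$$\mathbb E[|\xi|^j\mid \zeta=x]^{1/j}\le C_j\|\xi\|_2\big(1+|\Sigma^{-1/2}(x-\mathbb E\zeta)|\big).\tag{2.1}$$
Any power of the last factor, multiplied by the density of $\zeta$ at $x$, is at most $C(\det\Sigma)^{-1/2}$.

Second, for a standard planar Gaussian $N$,
$$\sup_y\mathbb E|y+N|^{-a}<\infty\qquad(0<a<2).\tag{2.2}$$

Third, the average of $(y+x)/|y+x|^2$ over the circle $|x|=a$ is $1_{\{a<|y|\}}\,y/|y|^2$. Hence
$$\mathbb E\frac{y+N}{|y+N|^2}=A(y):=q(y)\,y,\qquad q(y)=\frac{1-e^{-|y|^2/2}}{|y|^2}.\tag{2.3}$$
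The field $A$ is smooth with bounded derivatives, and
$$|A(y)|\le\min(1,|y|^{-1}),\qquad\operatorname{div}A(y)=e^{-|y|^2/2}.$$

**Lemma 1.** *Let $X$ be the sum of a deterministic $C^1$ curve $m$ and a smooth isotropic process of variance $v>0$. With $y=m/\sqrt v$,*
$$\mathbb E\,\Theta_{s,t}(X)=\int_s^tA(y)\wedge\dot y=\int_s^tA(y)\wedge\frac{\dot m}{\sqrt v}.$$

*Proof.* Division by $\sqrt v$ preserves arguments and gives $y+N$, where the process $N$ has unit variance. So $\dot N_t$ is centred and independent of $N_t$. Apply (2.3). Fubini's theorem is justified by (2.2). ∎

Call $X$ *regular* on a compact interval $I$ if it is a constant plus a smooth isotropic process and, for some positive $\sigma,D,\delta$ and all $s,t\in I$,
$$\operatorname{Var}X_s\ge\sigma^2,\qquad\|\dot X_s\|_2\le D,\qquad\operatorname{Var}(X_t\mid X_s)\ge\delta|t-s|^2 .$$

**Lemma 2.** *For regular $X$ and $\lambda>0$,*
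$$\mathbb E\Big(\int_I|\dot\theta|\,1_{\{|X|<\lambda\}}\Big)^2\le C_{D,\delta}\,\sigma^{-2}\lambda^{1/2}|I|^{3/2}.$$
*In particular, $\mathbb E(\int_{I'}|\dot\theta|)^2\le C|I'|^{3/2}$ for all subintervals $I'$ of $I$.*

*Proof.* Use $|\dot\theta|\le|\dot X|/|X|$ and
$$|X_s|^{-1}|X_t|^{-1}\le|X_s|^{-3/2}|X_t|^{-1/2}+|X_t|^{-3/2}|X_s|^{-1/2}.$$
Conditioning on $X_s$, Hölder's inequality, (2.1) and (2.2) give
$$\mathbb E\big[|\dot X_s||\dot X_t||X_s|^{-3/2}|X_t|^{-1/2};\,|X_s|<\lambda\big]\le\frac{C}{\sigma^2|t-s|^{1/2}}\int_{|x|<\lambda}|x|^{-3/2}dx.$$
Integrate over $I^2$. For the last claim take $\lambda=1$, and use $|\dot\theta|\le|\dot X|$ where $|X|\ge1$. ∎

Put $g(\rho)=-\log(1-\rho^2)/(2\rho)$ and $\Lambda(\rho)=\int_0^\rho g$. The function $\Lambda$ is continuous on $[-1,1]$. The next lemma is a two-process version of the formula in [LEH, BF].

**Lemma 3.** *Let $X,\tilde X$ be jointly isotropic, each regular on $[a,b]$. Suppose the correlation $\rho(s,t)$ of $X_s$ and $\tilde X_t$ satisfies $|\rho|<1$ for $s\ne t$. Then, with subscripts on $\rho$ denoting derivatives,*
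$$\mathbb E[\Theta_{a,b}(X)\Theta_{a,b}(\tilde X)]=\Lambda(\rho(s,t))\Big|_{s=a}^{b}\Big|_{t=a}^{b}-\iint_{[a,b]^2}\frac{\rho_s\rho_t}{1-\rho^2}.$$

*Proof.* Normalize both processes to unit variance. Fix $s\ne t$ and put $N=X_s$, $\tilde N=\tilde X_t$, $d=1-\rho^2$. Regression gives
$$\dot X_s=\frac{\rho_s}{d}(\tilde N-\rho N)+\xi,\qquad\dot{\tilde X}_t=\frac{\rho_t}{d}(N-\rho\tilde N)+\tilde\xi .$$
Here $(\xi,\tilde\xi)$ is independent of $(N,\tilde N)$, and $\operatorname{Cov}(\xi,\tilde\xi)=\rho_{st}+\rho\rho_s\rho_t/d$. In particular,
$$\rho_s^2\le(1-\rho^2)\operatorname{Var}\dot X_s,\qquad \rho_t^2\le(1-\rho^2)\operatorname{Var}\dot{\tilde X}_t.\tag{2.4}$$

Differentiating (2.3) in a unit direction $e\perp y$ gives $\mathbb E[(e\cdot N)^2/|y+N|^2]=q(y)$. Frullani's integral gives $\mathbb Eq(\rho N/\sqrt d)=d\,g(\rho)/\rho$. Conditioning on $N$, we therefore get
$$\mathbb E\frac{N\cdot\tilde N}{|N|^2|\tilde N|^2}=g(\rho),\qquad\mathbb E\frac{(N\wedge\tilde N)^2}{|N|^2|\tilde N|^2}=\frac{d\,g(\rho)}\rho,$$
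with values at $\rho=0$ taken by continuity. Since $g'=1/d-g/\rho$,
$$\mathbb E[\dot\theta_s\dot{\tilde\theta}_t]=g(\rho)\Big(\rho_{st}-\frac{\rho_s\rho_t}\rho\Big)=\partial_s\partial_t\Lambda(\rho)-\frac{\rho_s\rho_t}{1-\rho^2}.$$
Lemma 2 allows integration over the square. The diagonal contributes no extra term, because $\partial_t\Lambda(\rho)=g(\rho)\rho_t$ extends continuously across it by (2.4). ∎

## 3. The Itô representation of the winding

Let $W$ be a two-sided planar Brownian motion, and let $\mathcal F_s$ be generated by its increments before time $s$. We treat two processes together, and write $\Theta_{s,t}=\Theta_{s,t}(X)$.

**Model I ($H>\frac12$).** Let $X_t=e^{-Ht}\beta_{e^t}$. This process is stationary with covariance $r$, and $\Theta_{0,T}=\Theta_{1,e^T}(\beta)$. In logarithmic time, the Molchan–Golosov representation [N, §5.1] reads
$$X_t=\int_{-\infty}^tk(t-a)\,dW_a,\qquad k(u)=c_He^{-Hu}\int_1^{e^u}(w-1)^{H-3/2}w^{H-1/2}dw,$$
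where $c_H^2=H(2H-1)/\mathrm B(2-2H,H-\frac12)$.

**Model II ($H<\frac12$).** Let $X=z+\phi*\beta$. The Mandelbrot–Van Ness representation is $\beta_t=\int(k_0(t-a)-k_0(-a))dW_a$, with $k_0(u)=c\,u^{H-1/2}1_{\{u>0\}}$. Thus
$$X_t=z+\int\big(k(t-a)-k_0(-a)\big)dW_a,\qquad k=\phi*k_0 .$$

In both models $k$ is bounded and continuous, with $k(0)=0$. For $s\ge0$ define
$$m_s(u)=\mathbb E[X_{s+u}\mid\mathcal F_s],\qquad v(u)=\int_0^uk^2,\qquad\ell=\frac k{\sqrt v},\qquad Y_s=\frac{m_s}{\sqrt v}.$$
So $v(u)$ is the conditional variance of $X_{s+u}$. Primes denote $u$-derivatives, and $m_s'(u)=\int_{-\infty}^sk'(s+u-a)dW_a$. Put
$$\alpha_s=A(Y_s)\wedge Y_s',\qquad\gamma_s=-\ell\,e^{-|Y_s|^2/2}\,Y_s'=\Big(\frac{k^3}{2v^2}m_s-\frac kvm_s'\Big)e^{-|m_s|^2/2v},$$
$$G_s=\int_0^\infty\gamma_s(u)\,du,\qquad J_s(u)=\ell(u)A(Y_s(u))+\int_0^u\gamma_s(w)\,dw .$$
Note that
$$|\alpha_s|\le|m_s'|\min(v^{-1/2},|m_s|^{-1}).\tag{3.1}$$
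For Brownian motion, where $k=1$ and $m_s(u)=X_s$, the same definition gives the classical integrand $G_s=X_s/|X_s|^2$.

### Estimates in Model I

Let $\eta=2H-1$ and $d_H=2c_H/\eta$. Then $d_H\to1$ as $H\downarrow\frac12$. The formula for $k$, together with $k'=-Hk+c_He^{u/2}(e^u-1)^{H-3/2}$, gives
$$k(u)=d_Hu^{H-1/2}e^{O(u)},\quad v(u)=\frac{d_H^2}{2H}u^{2H}e^{O(u)},\quad\|m_s'(u)\|_2\le C(1+\eta u^{H-1})\quad(u\le1),\tag{3.2}$$
$$k(u)+\|m_s(u)\|_2+\|m_s'(u)\|_2\le Ce^{-(1-H)u}\quad(u\ge1).\tag{3.3}$$
Since $r(u)=\operatorname{Cov}(m_0(u),X_0)$, both $r$ and $r'$ decay exponentially. Also $1-r^2\ge v$. Taylor expansion gives $r'^2/(1-r^2)=H^2u^{2H-2}+O(1)$ on $(0,1]$. Hence $0<\sigma_H<\infty$ and
$$\sigma_H^2=2H^2/\eta+O(1).\tag{3.4}$$
The constants in (3.2)–(3.4) are uniform for $H\in(\frac12,\frac34]$.

**Lemma 4.** *In Model I, let $X^\varepsilon=\chi_\varepsilon*X$, where $\chi$ is a smooth, even, compactly supported probability density. Then $\Theta_{s,t}(X^\varepsilon)\to\Theta_{s,t}$ in $L^2$, and*
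$$\mathbb E\,\Theta_{0,T}^2=2\Lambda(1)-2\Lambda(r(T))+2\int_0^T(T-u)\frac{r'(u)^2}{1-r(u)^2}\,du.\tag{3.5}$$

*Proof.* Almost sure convergence holds because $X$ avoids $0$ and $X^\varepsilon\to X$ locally uniformly.

For $\varepsilon'\le\varepsilon$, let $\rho(u)$ be the correlation of $X^\varepsilon_0$ and $X^{\varepsilon'}_u$. Since $X$ has a spectral density and $\hat\chi$ is analytic, $|\rho(u)|=1$ would force $\chi_\varepsilon$ and $\chi_{\varepsilon'}(\cdot-u)$ to be proportional, hence $u=0$. Also $\operatorname{Var}\dot X^\varepsilon>0$. So both processes are regular and Lemma 3 applies.

The function $r'$ is Hölder of order $2H-1$, and $\chi$ is even. Therefore
$$\rho-r=O(\varepsilon^{2H}),\qquad\rho'-r'=O(\varepsilon^{2H-1}),\qquad\operatorname{Var}\dot X^\varepsilon=O(\varepsilon^{2H-2}).$$
For $K\varepsilon\le|u|\le T$, with $K$ a large constant, the first two bounds give $\rho'^2/(1-\rho^2)\le C|u|^{2H-2}$. For $|u|\le K\varepsilon$, the third bound and (2.4) give the same estimate.

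This majorant is integrable because $H>\frac12$. So $\mathbb E[\Theta_{0,T}(X^\varepsilon)\Theta_{0,T}(X^{\varepsilon'})]$ converges to the right side of (3.5) as $\varepsilon,\varepsilon'\to0$. The family is thus Cauchy in $L^2$. ∎

### Estimates in Model II

Write $\varsigma_t^2=\operatorname{Var}X_t=\int\phi(u)|t-u|^{2H}du-\text{const}$, and note that $\operatorname{Var}(X_{t+h}-X_t)=V(h)$. Put $\omega(u)=u^{-1/2}(1+u)^{H-1}$. This is integrable on $(0,\infty)$ precisely because $H<\frac12$.

**Lemma 5.** *In Model II the following hold, with constants independent of $z$.*

(a) *$\ell(u)\le Cu^{-1/2}$ and $\|m'_s(u)\|_2\le C(1+u)^{H-1}$. Also $v(u)\le Cu^2$ for $u\le1$, and $v(u)\asymp u^{2H}$ for $u\ge1$.*

(b) *$\operatorname{Var}m_s(u)\ge c(1+s+u)^{2H}$ for $s,u\ge0$.*

(c) *$\|\gamma_s(u)\|_2\le C(1+s+u)^{-H}\omega(u)$.*

(d) *$\operatorname{Var}(X_t\mid X_s)\ge c_K|t-s|^2$ for $s,t\ge0$ with $|t-s|\le K$.*

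*Proof.* (a) We have $k(u)\asymp u^{\nu+H+1/2}$ on $(0,1]$ and $k(u)\asymp u^{H-1/2}$ on $[1,\infty)$. The derivative $k'=d\phi*k_0$ is locally square integrable, and is $O(u^{H-3/2})$ for $u\ge2$. The claims follow.

(b) With $t=s+u$, the noise before time $0$ contributes variance $\int_0^\infty(k_0(a)-k(t+a))^2da$. For $a\le c(1+t)$ with $c$ small, $k(t+a)\le C(1+t)^{H-1/2}\le k_0(a)/2$. Integrate over this range.

(c) Condition on $m_s(u)$ and use (2.1). This gives
$$\|\gamma_s(u)\|_2\le C(\operatorname{Var}m_s(u))^{-1/2}\big(\ell^3\sqrt v+\ell\,\|m_s'(u)\|_2\big).$$
Now apply (a) and (b).

(d) Let $D_{s,h}=(X_{s+h}-X_s)/h$, with $D_{s,0}=\dot X_s$. The function $\operatorname{Var}(D_{s,h}\mid X_s)$ is continuous. Suppose it vanishes, and put $\psi=\phi(s-\cdot)$. Since the spectral density of fBm is positive, we get an identity of measures
$$h^{-1}(\psi(\cdot-h)-\psi)=\lambda(\psi-\delta_0),$$
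with $-\psi'$ on the left if $h=0$. If $h\ne0$, the atom forces $\lambda=0$, so $\psi$ is periodic. If $h=0$, then $\psi$ is exponential on each half-line. Both are impossible for a compactly supported density.

Finally, $2\operatorname{Cov}(D_{s,h},X_s)=(\varsigma_{s+h}^2-\varsigma_s^2-V(h))/h$ stays bounded for $|h|\le K$, while $\varsigma_s\to\infty$. So as $s\to\infty$, the conditional variance tends uniformly to $\operatorname{Var}D_{0,h}>0$. Compactness gives (d). ∎

### The representation

In both models the integral defining $G_s$ converges at infinity, by (3.3) or Lemma 5(c). Near $u=0$, a.s. $m_s'$ is integrable and $m_s(u)\to X_s\neq0$. Thus $\alpha_s$ and $\gamma_s$ are integrable there. Since $|\ell A(Y_s)|\le k/|m_s|$,
$$J_s(0+)=0\quad\text{a.s.}\tag{3.6}$$
The right side of (3.5) is $O(T^{2H}\log(1/T))$ for small $T$. Using this in Model I and Lemma 2 in Model II, we find $\delta>0$ such that, on compact intervals,
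$$\mathbb E\,\Theta_{s,t}^2\le C|t-s|^{1+\delta}.\tag{3.7}$$

**Proposition 6.** *In both models, for $0\le s\le T$,*
$$\mathbb E[\Theta_{s,T}\mid\mathcal F_s]=\int_0^{T-s}\alpha_s(u)\,du,\qquad\Theta_{0,T}=\mathbb E[\Theta_{0,T}\mid\mathcal F_0]+\int_0^TJ_s(T-s)\wedge dW_s .$$
*The stochastic integrand belongs to $L^2(ds\,d\mathbb P)$.*

*Proof. Step 1: conditional means.* For $s<t_0\le T$ we claim
$$\mathbb E[\Theta_{t_0,T}\mid\mathcal F_s]=\int_{t_0}^T\alpha_s(t-s)\,dt.\tag{3.8}$$
In Model II this is Lemma 1, applied conditionally. In Model I, apply Lemma 1 conditionally to $X^\varepsilon$ and use Lemma 4. On $[t_0,T]$ the conditional means converge in $C^1$ and the conditional variances converge uniformly, which suffices for the last expression in Lemma 1. Letting $t_0\downarrow s$ proves the first formula.

*Step 2: the integrand before $t_0$.* Let $s\le s_0<t_0\le t\le T$. Then $\alpha_s(t-s)$ is a smooth function, with polynomially bounded derivatives, of $v(t-s)$ and of the Gaussian martingales $m_s(t-s)$ and $m_s'(t-s)$. These have differentials $k(t-s)dW_s$ and $k'(t-s)dW_s$.

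By Itô's formula, the coefficient of $dW_s$ in direction $e$ is the derivative of $\alpha_s$ under the perturbation of $Y$ by $\ell e$. This equals
$$\ell\,(DA(Y)e)\wedge Y'+\ell'A(Y)\wedge e=\big[(\ell A(Y))'-\ell\,(\operatorname{div}A)(Y)\,Y'\big]\wedge e=J_s'\wedge e .$$
We used the identity $(Se)\wedge y+e\wedge(Sy)=(\operatorname{tr}S)\,e\wedge y$ for $2\times2$ matrices $S$.

Integrate over $t\in[t_0,T]$. The stochastic Fubini theorem applies because $v(t-s)$ is bounded below and $k'\in L^2_{\rm loc}(0,\infty)$. The drift vanishes because (3.8) is a martingale. Let $I^{a,b}$ denote the integrand in the Itô representation of $\Theta_{a,b}\in L^2$. We have shown that
$$I_s^{t_0,T}=J_s(T-s)-J_s(t_0-s)\qquad\text{for a.e. }s<t_0.$$

*Step 3: removing the gap.* Put $t_j=jT/n$. For $s\in(t_{j-1},t_j)$, additivity and adaptedness of $\Theta$ give
$$I^{0,T}_s-J_s(T-s)=I_s^{t_{j-1},t_j}-J_s(t_j-s).$$
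The first term on the right has squared $L^2(ds\,d\mathbb P)$ norm at most $\sum_j\mathbb E\Theta_{t_{j-1},t_j}^2$, which tends to $0$ by (3.7). The second tends to $0$ in measure by (3.6). The left side does not depend on $n$, so it vanishes. ∎

From now on, $M_t=\int_0^tG_s\wedge dW_s$.

## 4. Proof of Theorem A

In Model I define $R_s=\int_0^\infty\alpha_s(u)du$. Both $G$ and $R$ are stationary functionals of the increments of $W$. By (3.3),
$$\|\alpha_s(u)\|_2+\|J_s(u)-G_s\|_2\le Ce^{-(1-H)u}\qquad(u\ge1).$$
Together with Proposition 6, this shows that $R_0,G_0\in L^2$. For $T'>T$, the proposition gives
$$\Theta_{0,T}+\int_0^{T'-T}\alpha_T(u)\,du-\int_0^{T'}\alpha_0(u)\,du=\int_0^TJ_s(T'-s)\wedge dW_s.$$
Letting $T'\to\infty$ gives $\Theta_{0,T}=M_T+R_0-R_T$. Hence, by (3.5),
$$\mathbb E|G_0|^2=\lim_{T\to\infty}T^{-1}\mathbb E\Theta_{0,T}^2=\sigma_H^2.$$
This proves part 1.

The identity provides a continuous version of $R$. By (3.7) and Kolmogorov's criterion, $\sup_{t\le1}|\Theta_{0,t}|\in L^2$. Doob's inequality then gives $\sup_{t\le1}|R_t|\in L^2$. Stationarity and Borel–Cantelli yield $R_T=o(\sqrt T)$ a.s.

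The shift on Brownian increments is ergodic, so $\mathcal C_T/T\to\sigma_H^2$ a.s. By the Dambis–Dubins–Schwarz theorem, $M_T=b(\mathcal C_T)$. Finally,
$$\theta_t-\Theta_{1,t}(\beta)=\theta_1+\Theta_{1,t}(1+z/\beta)$$
converges a.s., because $1+z/\beta_t\to1$. This proves part 2. Part 3 follows from part 2, Brownian scaling and the Brownian law of the iterated logarithm. ∎

## 5. Proof of Theorem B

We work in Model I, with constants uniform in $H\in(\frac12,\frac34]$. We construct an exact local martingale that plays the role of the radial part, and show that it asymptotically shares its clock with $M$.

### A radial local martingale

Let $p(m,v)=v^{-1}e^{-|m|^2/2v}$, and define
$$\Psi_s=\int_0^\infty e^{-\eta u}p(m_s(u),v(u))\,du,\qquad Q_s=\int_0^\infty e^{-\eta u}k(u)\nabla_mp(m_s(u),v(u))\,du .$$
Put $\Gamma=Q/\Psi$ and $K_t=\int_0^t\Gamma_s\cdot dW_s$.

**Lemma 7.** *We have $e^{-\eta t}\Psi_t/\Psi_0=\exp(K_t-\frac12\langle K\rangle_t)$ and $\mathbb E|\Gamma_0|^2=2\eta$.*

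*Proof.* Define $\Psi^\delta,Q^\delta$ by replacing $v$ with $v+\delta$. The heat semigroup gives $\mathbb E[p(X_{s+u},\delta)\mid\mathcal F_s]=p(m_s(u),v(u)+\delta)$. So Itô's formula and stochastic Fubini yield
$$e^{-\eta t}\Psi_t^\delta+\int_0^te^{-\eta s}p(X_s,\delta)\,ds=\Psi_0^\delta+\int_0^te^{-\eta s}Q_s^\delta\cdot dW_s .$$

By Kolmogorov's criterion, $m_s(u)$ is jointly continuous, including at $u=0$. Since $X$ avoids $0$, a.s. $\inf_{s\le t,\,u\ge0}(|m_s(u)|+v(u))>0$. The functions $p$ and $\nabla_m p$ are bounded and uniformly continuous away from $(0,0)$, with value $0$ at $v=0$. We may therefore let $\delta\to0$, uniformly on compact time intervals. This gives $d(e^{-\eta t}\Psi_t)=e^{-\eta t}\Psi_t\,dK_t$, which is the first claim.

Now take logarithms and divide by $t$. By stationarity, $(K_t-\frac12\langle K\rangle_t)/t\to-\eta$ in probability. In particular $\Gamma\not\equiv0$. The ergodic theorem gives $\langle K\rangle_t/t\to\mathbb E|\Gamma_0|^2\in(0,\infty]$, and then $K_t/\langle K\rangle_t\to0$. Thus $\mathbb E|\Gamma_0|^2=2\eta$. ∎

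### Behaviour near the origin

Let $\mathbb P_x$ be the conditional law given $X_0=x$.

**Lemma 8.** *Fix $y>0$ and let $x=e^{-y/\eta}$, a point of the positive real axis. As $\eta\to0$, in $\mathbb P_x$-probability,*
$$xG_0\to e^{-y},\qquad xQ_0\to-2e^{y},\qquad\eta\Psi_0\to e^{2y}.$$
*Moreover, $\eta\Psi_0\to1$ in $\mathbb P$-probability.*

*Proof.* We drop the subscript $0$. By (2.1), the norm bounds in (3.2)–(3.3) hold under $\mathbb P_x$ for bounded $x$. Integrating the bound on $m'$ gives, for $u\le1$,
$$\|Y(u)-x/\sqrt{v(u)}\|_{L^2(\mathbb P_x)}\le C(\eta+u^{1-H}).\tag{5.1}$$
This difference is Gaussian, so
$$\mathbb E_xe^{-|Y(u)|^2/2}\le C\exp(-c|x|^2u^{-2H}).\tag{5.2}$$

*Limits of $G$ and $Q$.* The range $u\ge1$ contributes $O(1)$ in $L^1$, which disappears on multiplication by $x$. For $u\le1$, the two integrands are bounded respectively by
$$Cu^{-3/2}(1+u^{1-H}|m'|)e^{-|Y|^2/4}\qquad\text{and}\qquad Cu^{-2H-1/2}e^{-|Y|^2/4}.$$
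Substitute $u=u_0w$ with $u_0=x^{1/H}$. By (5.2) and Hölder's inequality, the resulting integrands for $xG$ and $xQ$ have $L^2(\mathbb P_x)$ norm at most $C_y\min(1,w^{-3/2})$.

For fixed $w$, (3.2) and (5.1) give, in probability,
$$k\to e^{-y},\qquad\frac v{x^2}\to w,\qquad\frac{u_0}{x^2}\to e^{2y},\qquad\frac mx\to1,\qquad\frac{u_0m'}x\to0 .$$
So the two integrands converge in $L^1(\mathbb P_x)$ to $\frac12e^{-y}w^{-2}e^{-1/(2w)}$ and $-e^{y}w^{-2}e^{-1/(2w)}$. Since $\int_0^\infty w^{-2}e^{-1/(2w)}dw=2$, dominated convergence gives the first two limits.

*Limit of $\eta\Psi$.* Split the integral into three ranges.

- The range $u\le u_0$ contributes $O_y(\eta)$ in $L^1$, by (5.2).
- On $[u_0,1]$ substitute $u=e^{-a/\eta}$. The contribution is $\int_0^{y/H}e^{-\eta u}(u/v)e^{-|Y|^2/2}da$. For $0<a<2y$, we have $u/v\to e^a$ boundedly, and $Y\to0$ by (5.1). The limit is $e^{2y}-1$.
- On $[1,\infty)$, (3.3) gives $\mathbb E_x|p(m,v)-1|\le Ce^{-u/4}$. The contribution tends to $1$.

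The total is $e^{2y}$. If instead $x\ne0$ is fixed, (5.2) shows that all of $[0,1]$ contributes $O_x(\eta)$, so $\eta\Psi\to1$. Integrating over the standard Gaussian law of $X_0$ gives the last claim. ∎

### The two integrands agree asymptotically

Put $\tilde G=-\Gamma/(2\eta)$. By (3.4) and Lemma 7,
$$\eta\,\mathbb E|G_0|^2\to\tfrac12,\qquad\eta\,\mathbb E|\tilde G_0|^2=\tfrac12 .$$
By Lemma 8, $x\tilde G_0$ has the same limit $e^{-y}$ as $xG_0$. Use rotation invariance, the substitution $|X_0|=x=e^{-y/\eta}$, and Fatou's lemma:
$$\liminf\eta\,\mathbb E|G_0+\tilde G_0|^2\ge\liminf\int_0^\infty e^{-x^2/2}\,\mathbb E_x|xG_0+x\tilde G_0|^2\,dy\ge\int_0^\infty4e^{-2y}dy=2 .$$
The parallelogram identity now gives
$$\eta\,\mathbb E|G_0-\tilde G_0|^2\to0.\tag{5.3}$$

Also $\mathbb E|R_0|\le C$ uniformly in $H$. Indeed, for $u\le1$ we have $\operatorname{Var}m_0(u)\ge r(u)^2\ge c$, so (3.1), (2.2) and Hölder's inequality give $\mathbb E|\alpha_0(u)|\le Cu^{H-1}$. For $u\ge1$ use (3.3).

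Let $K^\perp_t=\int_0^t\Gamma_s\wedge dW_s$ and $T=\tau/\eta$. Theorem A and (5.3) imply
$$\eta\,\Theta_{0,T}+\tfrac12K_T^\perp\to0\quad\text{in probability.}\tag{5.4}$$

### The limiting clock

The local martingales $K$ and $K^\perp$ are orthogonal and have the same divergent bracket. Hence $(K,K^\perp)=(b^1,b^2)\circ\langle K\rangle$ for a planar Brownian motion $(b^1,b^2)$. Let
$$S_\tau=\inf\{a:\ b^1_a-a/2=-\tau\},\qquad\mathcal E=\exp(K-\tfrac12\langle K\rangle).$$
Lemmas 7 and 8 and stationarity give $\mathcal E_T\to e^{-\tau}$ in probability. Thus $\mathbb P(S_{\tau-\delta}\le\langle K\rangle_T)\to1$ for $0<\delta<\tau$.

The event $F=\{S_{\tau+\delta}\le\langle K\rangle_T\}$ says that the positive supermartingale $\mathcal E$ hits $e^{-\tau-\delta}$ by time $T$. Optional stopping gives $\mathbb P(F,\ \mathcal E_T\ge e^{-\tau-\delta/2})\le e^{-\delta/2}\mathbb P(F)$. Therefore
$$(1-e^{-\delta/2})\,\mathbb P(F)\le\mathbb P(\mathcal E_T<e^{-\tau-\delta/2})\to0 .$$

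The law of $(b^1,b^2)$ does not depend on $H$, and $S$ is a.s. continuous at $\tau$. So $K_T^\perp-b^2(S_\tau)\to0$ in probability, for every $\tau$. By (5.4), the finite-dimensional limit is the Lévy process $-\frac12b^2(S_\tau)$. Its characteristic function is
$$\mathbb Ee^{-\lambda^2S_\tau/8}=\exp\big(-\tfrac\tau2(\sqrt{1+\lambda^2}-1)\big).\qquad∎$$

## 6. Proof of Theorem C

### Step 1: the winding is uniformly close to $M$

We show that in Model II, uniformly in $z$,
$$\Big\|\sup_{t\le n}|\Theta_{0,t}-M_t|\Big\|_2=o(n^{1/2-H}).\tag{6.1}$$
Put $E_t=\mathbb E[\Theta_{t,n+2}\mid\mathcal F_t]$. By Proposition 6,
$$\Theta_{0,t}-M_t=E_0-E_t+\int_0^t\big(J_s(n+2-s)-G_s\big)\wedge dW_s .$$
Lemma 5 and (2.2) give $\mathbb E|\ell A(Y_s)|^2\le Cu^{-1}\min(1,\sqrt v)\le C/(1+u)$. They also give $\int_u^\infty\|\gamma_s(w)\|_2dw\le C(1+u)^{-1/2}$. Hence $\mathbb E|J_s(u)-G_s|^2\le C/(1+u)$. By Doob's inequality, the supremum of the stochastic integral is $O(\sqrt{\log n})$ in $L^2$.

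By the tower property, $|E_t|\le\mathbb E[\Xi\mid\mathcal F_t]$ for $t\le n$, where
$$\Xi=\max_{0\le j<n}\Big(\int_j^{j+2}|\dot\theta|+\big|\mathbb E[\Theta_{j+2,n+2}\mid\mathcal F_{j+1}]\big|\Big).$$
For $u\ge1$, (3.1) gives $\|\alpha_s(u)\|_p\le C_p/u$. So by (3.8), each conditional expectation in $\Xi$ has $L^p$ norm at most $C_p\log n$.

Split $\int|\dot\theta|$ according to whether $|X|\ge\lambda$. Where $|X|\ge\lambda$, use $|\dot\theta|\le|\dot X|/\lambda$. For the rest, use Lemma 2 with Lemma 5(b),(d). For $p\ge2$ we get
$$\|\Xi\|_2\le C_p\,n^{1/p}(\lambda^{-1}+\log n)+C\lambda^{1/4}\Big(\sum_{j<n}(1+j)^{-2H}\Big)^{1/2}.$$
Choose $1/p<\frac12-H$, let $n\to\infty$, and then let $\lambda\to0$. This shows $\|\Xi\|_2=o(n^{1/2-H})$. Doob's inequality gives (6.1).

### Step 2: a law of large numbers

Fix $g_1,\dots,g_d\in L^2(\mathbb R)$ and put
$$\xi^\varepsilon_s=\Big(\varepsilon^{-1/2}\int g_i\big(\tfrac{s-a}\varepsilon\big)dW_a\Big)_{i\le d},\qquad x_s^\varepsilon=\varepsilon^{-H}(z_\varepsilon+\beta_s).$$
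The law of $\xi_s^\varepsilon$ does not depend on $s$ or $\varepsilon$.

**Lemma 9.** *Let $f$ be continuous, with $|f(x,\xi)|\le C(1+|\xi|)^C(1+|x|)^{-3}$. Put $\bar f=\int\mathbb Ef(x,\xi_0^1)\,dx$. Then*
$$\varepsilon^{-2H}\int_0^tf(x_s^\varepsilon,\xi_s^\varepsilon)\,ds\to\bar f\,L^z_t\quad\text{in }L^2.$$

*Proof.* If $f$ is a Gaussian density in $x$ alone, this is the defining property of $L^z$. Subtracting a multiple of that density, we may assume $\bar f=0$.

For $0<s<s'$, let $p_{s,s'}$ be the density of $(\beta_s,\beta_{s'})$. The second moment is twice the integral, over $0<s<s'<t$ and $x,x'\in\mathbb R^2$, of
$$p_{s,s'}(\varepsilon^Hx-z_\varepsilon,\varepsilon^Hx'-z_\varepsilon)\;\mathbb E\big[f(x,\xi^\varepsilon_s)f(x',\xi^\varepsilon_{s'})\mid x_s^\varepsilon=x,\ x^\varepsilon_{s'}=x'\big].$$
Since $\operatorname{Var}(\beta_{s'}\mid\mathcal F_s)=c(s'-s)^{2H}$, (2.1) bounds this expression by the integrable function
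$$Cs^{-2H}(s'-s)^{-2H}(1+|x|)^{-3}(1+|x'|)^{-3}.$$

The kernels defining $\xi_s^\varepsilon$ and $\xi_{s'}^\varepsilon$ tend weakly to $0$ in $L^2$ and become mutually orthogonal. So the conditional Gaussian law of $(\xi_s^\varepsilon,\xi_{s'}^\varepsilon)$ tends to that of two independent copies of $\xi^1_0$. By dominated convergence, the second moment tends to a multiple of $\bar f^{\,2}=0$. ∎

### Step 3: stable convergence

We use the following case of Jacod's theorem [JS, Theorem IX.7.3].

> Let $M^\varepsilon$ be vectors of square-integrable stochastic integrals against $W$. Suppose that for each $t$, in probability, $\langle M^\varepsilon,W\rangle_t\to0$ and $\langle M^\varepsilon\rangle_t\to\Sigma_t$, with $\Sigma$ continuous. Then $M^\varepsilon$ converges stably to a continuous process which, given the original σ-field, is centred Gaussian with independent increments and covariance $\Sigma$.

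Apply Model II with driving motion $\varepsilon^{-1/2}W_{\varepsilon\,\cdot}$ and with $\varepsilon^{-H}z_\varepsilon$ in place of $z$. Its path is $t\mapsto\varepsilon^{-H}(z_\varepsilon+\phi_\varepsilon*\beta)_{\varepsilon t}$. Write $G_s^\varepsilon,\gamma_s^\varepsilon$ for its $G_{s/\varepsilon},\gamma_{s/\varepsilon}$. By (6.1), it suffices to study
$$M_t^\varepsilon=\varepsilon^{-H}\int_0^tG_s^\varepsilon\wedge dW_s .$$
Lemma 5(c) gives
$$\|\varepsilon^{-H}\gamma_s^\varepsilon(u)\|_2\le Cs^{-H}\omega(u).\tag{6.2}$$

For fixed $u$, the variables $m_{s/\varepsilon}(u)-x^\varepsilon_s$ and $m'_{s/\varepsilon}(u)$ have the form $\xi_s^\varepsilon$. Their kernels are $k(u+\cdot)-k_0$ and $k'(u+\cdot)$ on $(0,\infty)$. Thus $\gamma^\varepsilon_s(u)\cdot\gamma^\varepsilon_s(w)=f_{u,w}(x_s^\varepsilon,\xi_s^\varepsilon)$. The Gaussian factor in $\gamma$ ensures that $f_{u,w}$ satisfies the hypothesis of Lemma 9. That lemma, with (6.2) for domination, gives
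$$\langle M^\varepsilon\rangle_t=\iint\Big(\varepsilon^{-2H}\int_0^t\gamma_s^\varepsilon(u)\cdot\gamma_s^\varepsilon(w)\,ds\Big)du\,dw\to\kappa_*^2L_t^z\quad\text{in }L^1.\tag{6.3}$$
Here $\kappa_*^2=\iint\bar f_{u,w}\,du\,dw$ is finite and independent of $z$.

Lemma 9 applied to $|\gamma^\varepsilon_s(u)|$ shows that $\varepsilon^{-H}\int_0^t|\gamma_s^\varepsilon(u)|ds\to0$ in $L^1$. Integrating in $u$ with (6.2) gives $\langle M^\varepsilon,W\rangle_t\to0$.

For distinct limits $z\ne z'$, write $\tilde\gamma^\varepsilon$ for the integrand belonging to $z'_\varepsilon$. By (2.1),
$$\varepsilon^{-2H}\,\mathbb E|\gamma_s^\varepsilon(u)||\tilde\gamma_s^\varepsilon(w)|\le C_{u,w}\,s^{-2H}\int\frac{dx}{(1+|x|)^{3}(1+|x+\varepsilon^{-H}(z'_\varepsilon-z_\varepsilon)|)^{3}}\to0 .$$
With (6.2), the cross brackets therefore tend to $0$. Jacod's theorem proves the stable convergence, with $\kappa_*$ in place of $\kappa$. The long-time statement is the case $\varepsilon=1/T$, $z_\varepsilon=\varepsilon^Hz$.

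### Step 4: the constant

Take $z=0$. By (6.1) and (6.3),
$$T^{2H-1}\,\mathbb E\Theta_{T,2T}^2\to\kappa_*^2\,\mathbb E(L_2^0-L_1^0)=\frac{\kappa_*^2}{2\pi}\int_1^2x^{-2H}dx.\tag{6.4}$$
We compute the same limit by Lemma 3. For $s,t\in[T,2T]$ and $h=t-s$, the correlation satisfies
$$1-\rho(s,t)=\frac{V(h)-(\varsigma_t-\varsigma_s)^2}{2\varsigma_s\varsigma_t}.\tag{6.5}$$
The explicit formulas give $\varsigma_t\sim t^H$, $\dot\varsigma_t\sim Ht^{H-1}$ and $V(h)\sim|h|^{2H}$ at infinity. Together with the smoothness of $X$, they give
$$V(h)\asymp\min(h^2,|h|^{2H}),\qquad|V'(h)|\le CV(h)/|h|.$$
In particular $0<\kappa<\infty$.

For large $T$ we have $(\varsigma_t-\varsigma_s)^2\le(H^2+o(1))T^{2H-2}h^2\le V(h)/2$, and $\rho\ge0$. So (6.5) and its derivatives give
$$1-\rho^2\asymp T^{-2H}V(h),\qquad|\rho_s|+|\rho_t|\le CT^{-2H}V(h)/|h| .$$
Hence $T^{2H}|\rho_s\rho_t|/(1-\rho^2)\le CV(h)/h^2$, which is integrable over $\mathbb R$.

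For $s=Tx$ and fixed $h\ne0$, (6.5) also gives
$$-T^{2H}\frac{\rho_s\rho_t}{1-\rho^2}\to x^{-2H}\frac{V'(h)^2}{4V(h)}.$$
The boundary term in Lemma 3 is bounded. By dominated convergence, the limit in (6.4) equals $\int_1^2x^{-2H}dx\int_{\mathbb R}V'^2/(4V)$. Therefore $\kappa_*^2=\pi\int_0^\infty V'^2/V=\kappa^2$. ∎
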